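\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mD}{\overline{\mathcal{D}}}

\title{The alternating groups which are\\ doubly Hurwitz Beauville groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite group $G$ is a doubly Hurwitz Beauville group if some Beauville surface $\cS=(\cC_1\times\cC_2)/G$ attains the bound $|G|\le 1764\,\chi(\cS)$. Jones and Pierro proved that the alternating group $A_n$ has this property for $n\ge 589$, and its double cover for $n\ge 701$. We determine exactly which groups in these two families have it. The group $A_n$ does if and only if $n-168$ is a non-negative integer combination of $21$, $28$ and $36$, so the largest exception is $n=419$. For the double covers the largest exception is $n=503$. More generally, for each $k\ge 2$ we find all $n$ for which these groups have $k$ generating triples of type $(2,3,7)$, any two of which satisfy the Beauville condition.
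\end{abstract}

\section{Introduction}

Let a finite group $G$ act faithfully on compact Riemann surfaces $\cC_1$ and $\cC_2$ of genera $g_1,g_2\ge 2$, so that each $\cC_i\to\cC_i/G$ is a covering of the sphere branched over three points. When the diagonal action on $\cC_1\times\cC_2$ is free, the quotient
\[\cS=(\cC_1\times\cC_2)/G\]
is called a {\em Beauville surface\/}~\cite{BCG,Bea}. Its Euler characteristic is $\chi(\cS)=4(g_1-1)(g_2-1)/|G|$, so Hurwitz's inequalities $|G|\le 84(g_i-1)$ give $|G|\le 1764\,\chi(\cS)$. Zvonkin asked whether equality is possible. Jones and Pierro~\cite{JP} showed that it is, and named the groups for which it occurs {\em doubly Hurwitz Beauville groups}, or {\em dHB groups}.

The property can be read off from $G$ alone. A {\em Hurwitz triple\/} for $G$ consists of generators $x,y,z$ of orders $2,3,7$ with $xyz=1$. We call two such triples $(x_i,y_i,z_i)$ {\em disjoint\/} if they satisfy the Beauville condition, which here says that none of the subgroups $\langle x_1\rangle,\langle y_1\rangle,\langle z_1\rangle$ is conjugate in $G$ to its counterpart in the second triple. The dHB groups are the groups with two disjoint Hurwitz triples.

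Conder~\cite{Con} determined which alternating groups $A_n$ have a Hurwitz triple, and Pellegrini and Tamburini~\cite{PT} did the same for the double covers $\tilde A_n=2.A_n$. For disjoint pairs, the best results we know of are those in~\cite{JP}. The main theorem there provides integers $N_r$, shown in Table~\ref{tab:N}, such that $A_n$ is a dHB group whenever $n\equiv r$ mod~$(14)$ and $n\ge N_r$; this covers all $n\ge 589$. That paper also treats some smaller degrees, the least being $246$, rules out all $n<168$, and reports a computer verification by Conder that $A_{168}$ is a dHB group. Our main result settles every degree. Throughout, $r_m$ denotes the least non-negative residue of $n$ mod~$(m)$.

\begin{theorem}\label{main}
For a positive integer $n$ the following are equivalent:
\begin{enumerate}
\item $A_n$ is a doubly Hurwitz Beauville group;
\item $n\ge 168+21r_4+28r_3+36r_7$;
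\item $n=168+21a+28b+36c$ for some integers $a,b,c\ge 0$.
\end{enumerate}
These conditions hold for all $n\ge 420$ and fail for $n=419$. They hold for exactly half of the $252$ integers $n$ with $168\le n\le 419$.
\end{theorem}

The sequence of such degrees begins
\[168,\ 189,\ 196,\ 204,\ 210,\ 217,\ 224,\ 225,\ 231,\ 232,\ 238,\ 240,\ 245,\ 246,\ \ldots\]
For comparison with~\cite{JP}, Table~\ref{tab:N} gives the least integer $N_r^*\equiv r$ mod~$(14)$ which can be used in place of $N_r$.

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{3.4pt}
\begin{tabular}{|c|*{14}{c|}}
\hline
$r$&0&1&2&3&4&5&6&7&8&9&10&11&12&13\\
\hline
$N_r$&294&589&394&367&396&439&510&329&540&457&430&459&432&447\\
\hline
$N_r^*$&196&253&268&325&340&397&412&217&232&289&304&361&376&433\\
\hline
\end{tabular}
\caption{The bounds $N_r$ of~\cite{JP} and the optimal bounds $N_r^*$.}
\label{tab:N}
\end{table}

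Suppose that a Hurwitz triple generates a transitive group of degree $n$, and that $x,y,z$ have $\alpha,\beta,\gamma$ fixed points. The Riemann--Hurwitz formula then gives an integer $g\ge 0$ with
\begin{equation}\label{RH}
n=84(g-1)+21\alpha+28\beta+36\gamma,
\end{equation}
and we call $(g;\alpha,\beta,\gamma)$ the {\em signature\/} of the triple. Condition~(2) of Theorem~\ref{main} is necessary because of~(\ref{RH}), by a refinement of the argument used in~\cite[Theorem~3.1]{JP} for $n<168$. The work lies in the converse. When equality holds in~(2), one of the two triples is forced to have signature $(0;r_4,r_3,r_7+7)$, so we need generators of $A_n$ whose signature is prescribed exactly. Stothers~\cite{Sto} showed that all but a few solutions of~(\ref{RH}) arise from some transitive group. We show that in a wide range this group can be taken to be $A_n$.

\begin{theorem}\label{sig}
Let $g,\alpha,\beta,\gamma$ be non-negative integers, and define $n$ by~{\rm(\ref{RH})}. Suppose that either
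\begin{enumerate}
\item[\rm(a)] $\gamma\ge 7$, or
\item[\rm(b)] $\alpha\ge 6$ and $\beta\ge 1$.
\end{enumerate}
Then $A_n$ has a Hurwitz triple of signature $(g;\alpha,\beta,\gamma)$.
\end{theorem}

We prove this in Section~\ref{sec:sig} by the method of joining coset diagrams, due to Higman and Conder~\cite{Con}. The diagrams in~\cite{Con,JP} have a reflection $t$, and generation is proved there from the cycles of $xyt$. We allow diagrams without a reflection and use the commutator of $x$ and $y$ instead, as in~\cite{PT,Vse}. This raises a difficulty. If $x$ has no fixed points, as it must in some of the extremal cases, then the cycles of the commutator come in pairs of equal length, and none of its powers is a single cycle. We therefore work with pairs of cycles of prime length, and obtain primitivity by showing that our diagrams have no automorphisms. The construction is additive in the signature, which reduces case~(a) to twelve configurations and case~(b) to one small family. Everything is built from nine diagrams, written out in the Appendix in a form which can be checked by hand. The classification of finite simple groups is not used.

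Theorem~\ref{sig} deals equally well with more than two triples. The case $k=2$ of the next result, proved in Section~\ref{sec:main}, is the equivalence of (1) and (2) in Theorem~\ref{main}.

\begin{corollary}\label{kfold}
Let $k\ge 2$. Then $A_n$ has $k$ pairwise disjoint Hurwitz triples if and only if
\[n\ge 252k-336+21r_4+28r_3+36r_7.\]
The largest $n$ for which this fails is $252k-85$.
\end{corollary}

By~\cite[Corollary~1.2]{JP}, the double cover $\tilde A_n$ is a dHB group for all $n\ge 701$. In Section~\ref{sec:cover} we obtain the exact condition here too.

\begin{corollary}\label{cover}
Let $k\ge 2$ and $n\ge 4$. Then $\tilde A_n$ has $k$ pairwise disjoint Hurwitz triples if and only if
\[n\ge 252k-336+21r_8+28r_3+36r_7.\]
In particular, $\tilde A_n$ is a doubly Hurwitz Beauville group for all $n\ge 504$, but not for $n=503$.
\end{corollary}

\section{Techniques}

\subsection{Two classical results}

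Permutations act on the right. By a {\em map\/} of degree $n$ we mean a pair of permutations $x,y$ of a set of $n$ points which generate a transitive group and satisfy $x^2=y^3=(xy)^7=1$. We put $z=(xy)^{-1}$. The cycles of $y$, $x$ and $z$ are the vertices, edges and faces of a map, in the topological sense, on a compact oriented surface~\cite{JS}. The Riemann--Hurwitz formula states that the genus $g$ of this surface and the numbers $\alpha,\beta,\gamma$ of fixed points of $x,y,z$ satisfy~(\ref{RH}); see~\cite{Sin}. Thus every map has a signature. An {\em isomorphism\/} of maps is a bijection between their sets of points which respects $x$ and $y$. By transitivity, an automorphism which fixes a point is the identity.

We recognise the alternating group by the following case of the theorems of Jordan and Manning~\cite[Theorems~13.9 and~13.10]{Wie}.

\begin{theorem}\label{jordan}
Let $p\ge 5$ be prime. If a primitive permutation group of degree $n\ge 2p+4$ contains a $p$-cycle, or a product of two disjoint $p$-cycles, then it contains $A_n$.
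\end{theorem}

\subsection{Cycles of the commutator}

Given a map, define
\[x^*=yxy^{-1}\qquad\text{and}\qquad w=xx^*=xyxy^{-1}.\]
Thus $ux^*=v$ if and only if $(uy)x=vy$. We call the orbits of $\langle x,x^*\rangle$ {\em zigzags}, since they correspond to the Petrie paths of the map. The {\em length\/} of a zigzag is its number of points.

If we draw an edge for each $2$-cycle of $x$ and for each $2$-cycle of $x^*$, then each zigzag becomes either a path or a circuit of even length, with the two kinds of edge alternating. We call it {\em open\/} or {\em closed\/} accordingly. An open zigzag of length $l$ is a single $l$-cycle of $w$. A closed zigzag of length $2l$ is the union of two $l$-cycles of $w$, which are transposed by $x$. In lists of lengths, $l$ denotes an open zigzag and $[l]$ a closed one.

Adapting Conder's term, we call a zigzag {\em useful\/} if it contains both $u$ and $uy$ for some point $u$. The next lemma extends the argument used for a single cycle in~\cite{Con}, \cite[Lemma~2.3]{Eve} and~\cite[Corollary~2.2]{JP}.

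\begin{lemma}\label{gen}
Let $p\ge 5$ be prime, and let $\cD$ be a map of degree $n\ge 2p+4$ with no non-identity automorphisms. Suppose that the zigzags of length divisible by $p$ are all useful, and that they consist of either one or two open zigzags of length $p$, or one closed zigzag of length $2p$. Then $\langle x,y\rangle=A_n$.
\end{lemma}

\begin{proof}
The group $H=\langle x,y\rangle$ is generated by the elements $y$ and $z$ of odd order, so $H\le A_n$. The permutation $w$ has one or two cycles of length $p$, and its other cycle-lengths are coprime to $p$. Hence some power $h$ of $w$ has order $p$ and has these one or two cycles as its non-trivial orbits. By Theorem~\ref{jordan} it is enough to prove that $H$ is primitive. Suppose that it has a system of blocks of size $d$, where $1<d<n$.

If $h$ moves a block, then the $p$ images of that block under $\langle h\rangle$ lie in the support of $h$. Thus $pd\le 2p$, so $d=2$. The permutation which transposes the two points of every block then commutes with $H$, and is a non-identity automorphism of $\cD$. This is a contradiction.

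Thus $h$ preserves every block. Choose a zigzag $Z$ of length divisible by $p$, and a point $u\in Z$ with $uy\in Z$. The block $B$ containing $u$ contains the whole cycle $C$ of $w$ through $u$. Hence $Bw=B$, that is,
\[Bxy=Byx.\]
Since $uy\in Z=C\cup Cx\subseteq B\cup Bx$, we have $By=Bx$ or $By=B$.

If $By=Bx$, then $By^2=Bxy=Byx=B$. Since $y^3=1$, this gives $B=By=Bx$. If $By=B$, then $Bxy=Bx$, so $B(xy)^2=By=B$. Since $(xy)^7=1$, this gives $B=Bxy=Bx$. In both cases $B$ is invariant under $H$, contrary to transitivity.
\end{proof}

\subsection{The basic maps}\label{sec:basic}

A {\em handle\/} is a $3$-cycle $(a,b,s)$ of $y$ such that $x$ fixes $a$ and $b$. This is a $(1)$-handle in the sense of~\cite{Con}, with no symmetry required. Then $x^*$ fixes $s$ and $a$, so $\{a\}$ is a zigzag of length $1$, while $b$ and $s$ are ends of open zigzags. The zigzags containing $b$ or $s$ are the {\em outer zigzags\/} of the handle; there may be one or two of them. A zigzag which meets no handle is {\em inner}.

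Table~\ref{tab:basic} describes our nine {\em basic maps}, all of genus $0$. Its entries can be read from the Appendix. In $\cG$ and $\cJ$ each handle has a single outer zigzag, and different handles have different outer zigzags. The zigzags shown in bold face are useful.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Map&Degree&$\alpha,\beta,\gamma$&Handles&Outer, at each handle&Inner\\
\hline\hline
$\cD_7$&7&$3,1,0$&1&$4,\ 2$&\\
$\cD_{14}$&14&$2,2,0$&1&$13$&\\
$\cD_{15}$&15&$3,0,1$&1&$3,\ 11$&\\
$\cD_{21}$&21&$5,0,0$&1&$4,\ 4$&$2,\ 2,\ [8]$\\
$\cD_{22}$&22&$2,1,1$&1&$21$&\\
$\cD_{66}$&66&$2,0,3$&1&$65$&\\
$\cD_{102}$&102&$2,0,4$&1&$87$&$[\mathbf{14}]$\\
$\cG$&42&$6,0,0$&3&$\mathbf{13}$&\\
$\cJ$&72&$4,0,2$&2&$11$&$[10],\ [16],\ [\mathbf{22}]$\\
\hline
\end{tabular}
\caption{The basic maps and the lengths of their zigzags.}
\label{tab:basic}
\end{table}

The maps $\cD_{14}$, $\cD_{21}$, $\cG$ and $\cJ$ are Conder's diagrams $A$, $C$, $G$ and $J$. The maps $\cD_7$, $\cD_{15}$, $\cD_{22}$ and $\cD_{66}$ have the same signatures as Vsemirnov's diagrams $O$, $P$, $R$ and $T$ (see~\cite{Vse} and~\cite[Table~2]{PT}), and we claim no novelty for them. The map $\cD_{102}$ was constructed for this paper.

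The {\em mirror image\/} $\mD$ of a map $\cD$ is obtained by replacing $y$ with $y^{-1}$. Since $xy^{-1}$ is conjugate to $z$, this is a map with the same signature. A handle $(a,b,s)$ of $\cD$ gives a handle $(b,a,s)$ of $\mD$. Conjugation by $y$ takes the pair $x,x^*$ to the pair $y^{-1}xy,x$. Hence $y$ carries the zigzags of $\cD$ to those of $\mD$, and outer zigzags to outer zigzags. The lengths in Table~\ref{tab:basic} therefore apply to the mirror images as well.

\begin{lemma}\label{chiral}
Neither $\cD_7$ nor $\cD_{66}$ is isomorphic to its mirror image.
\end{lemma}

\begin{proof}
We use the numbering in the Appendix. Each of these maps has just one handle, $(1,2,3)$, so an isomorphism with its mirror image would fix the point $3$. It would also interchange $\lambda=xy$ and $\mu=xy^{-1}$ by conjugation. In $\cD_7$ the point $3\lambda=5$ is fixed by $x$, but $3\mu=6$ is not. In $\cD_{66}$ the words $\lambda\mu\lambda^2\mu^3$ and $\mu\lambda\mu^2\lambda^3$ trace the paths
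\[3,\,5,\,9,\,59,\,55,\,49,\,46,\,44\qquad\text{and}\qquad 3,\,6,\,12,\,62,\,64,\,49,\,48,\,54.\]
Here $44$ is fixed by $\lambda$, but $54$ is not fixed by $\mu$.
\end{proof}

\subsection{Joining maps}\label{sec:join}

Let $(a,b,s)$ and $(a',b',s')$ be disjoint handles, in two maps or in the same map. To {\em join\/} them, we leave $y$ unchanged and replace $x$ with $x(a,a')(b,b')$. Since $(a,a')y=y(b,b')$, we have
\[x(a,a')(b,b')\,y=(b,b')\,xy\,(b,b').\]
So the cycle structure of $xy$ is unchanged, and the result is again a map. The permutation $x$ loses four fixed points, while $y$ and $z$ lose none.

The involution $x^*$ acquires the $2$-cycles $(s,s')$ and $(a,a')$. Thus $\{a,a'\}$ becomes a closed zigzag of length $2$, and the outer zigzags are linked by two new edges $bb'$ and $ss'$. No other zigzag changes. In every join we make, the two handles have no outer zigzag in common, and at least one of them has only one outer zigzag. We then have the following rule.

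\begin{quote}
The outer zigzags of the two handles merge into one zigzag, whose length is the sum of their lengths. It is closed if each handle had only one outer zigzag, and open otherwise.
\end{quote}

\noindent The merged zigzag is useful if any of its constituents was useful.

\begin{lemma}\label{rigid}
Let $\cW$ be a map formed by such joins from pieces, each of which is a basic map or the mirror image of one. Suppose that some piece has exactly one handle and is isomorphic to no other piece. Then $\cW$ has no non-identity automorphisms.
\end{lemma}

\begin{proof}
By Table~\ref{tab:basic}, no piece has a closed zigzag of length $2$, and merging outer zigzags cannot produce one. So the closed zigzags of length $2$ in $\cW$ are exactly the sets $\{a,a'\}$ created by the joins. An automorphism $\sigma$ of $\cW$ permutes these sets and commutes with $y$. It therefore preserves the set $\Sigma$ of all the points $a,a',b,b'$ used in joins.

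It follows that $\sigma$ commutes with the involution $x_0$ which fixes $\Sigma$ pointwise and agrees with $x$ elsewhere. The orbits of $\langle x_0,y\rangle$ are the pieces, with their original permutations, so $\sigma$ takes each piece isomorphically onto a piece. It must preserve the distinguished piece, and hence fix the first point of its unique handle. Thus $\sigma=1$.
\end{proof}

\section{Proof of Theorem~\ref{sig}}\label{sec:sig}

We attach maps with one handle to a chain of copies of $\cG$, using $\cG$ as a pair of pants in the manner described in~\cite[\S2.3]{JP}. A few of the attached maps, forming the {\em core}, fix the residues of $\alpha$ and $\beta$ mod~$(2)$ and of $\gamma$ mod~$(3)$, and supply the prime for Lemma~\ref{gen}. The others make up the rest of the signature.

\subsection{Caps and their weights}

A {\em cap\/} is a map with exactly one handle. If it has signature $(g;\alpha+2,\beta,\gamma)$, we define its {\em weight\/} to be $(g;\alpha,\beta,\gamma)$. By~(\ref{RH}) its degree is
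\begin{equation}\label{capdeg}
84g+21\alpha+28\beta+36\gamma-42.
\end{equation}
We use the first seven basic maps, the mirror image $\mD_7$, and three further caps, again labelled by their degrees:
\begin{itemize}
\item $\cD_{42}$ is formed by joining two handles of $\cG$ to each other, as in the diagram $G'$ of~\cite{PT};
\item $\cD_{87}$ is formed by joining $\cD_{15}$ to a handle of $\cJ$;
\item $\cD_{138}$ is formed by joining the mirror image $\mD_{66}$ to a handle of $\cJ$.
\end{itemize}
We also allow an empty cap $\cD_0$, of degree $0$ and weight $(0;2,0,0)$. Attaching it to a handle means leaving that handle unused.

Table~\ref{tab:caps} follows from Table~\ref{tab:basic} and the rule in \S\ref{sec:join}. Its fourth column shows the zigzag obtained when the outer zigzags of a cap merge with one of length $13$ in $\cG$. Such a zigzag is always useful. (The $19$-cycle obtained in this way from a diagram of degree $7$ also appears in~\cite[Table~3]{PT}.) For $\cD_0$ this column shows the two zigzags at the unused handle.

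\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Cap&Weight&Outer&Joined to $\cG$&Inner, other than $[2]$\\
\hline\hline
$\cD_0$&$(0;2,0,0)$&&$1,\ 13$&\\
$\cD_{14}$&$(0;0,2,0)$&$13$&$[26]$&\\
$\cD_{42}$&$(1;0,0,0)$&$13$&$[26]$&$[26]$\\
$\cD_{66}$&$(0;0,0,3)$&$65$&$[78]$&\\
\hline
$\cD_7,\ \mD_7$&$(0;1,1,0)$&$4,\ 2$&$\mathbf{19}$&\\
$\cD_{15}$&$(0;1,0,1)$&$3,\ 11$&$27$&\\
$\cD_{21}$&$(0;3,0,0)$&$4,\ 4$&$21$&$2,\ 2,\ [8]$\\
$\cD_{22}$&$(0;0,1,1)$&$21$&$[\mathbf{34}]$&\\
$\cD_{87}$&$(0;1,0,3)$&$11$&$[24]$&$[10],\ [16],\ [\mathbf{22}],\ 25$\\
$\cD_{102}$&$(0;0,0,4)$&$87$&$[100]$&$[\mathbf{14}]$\\
$\cD_{138}$&$(0;0,0,5)$&$11$&$[24]$&$[10],\ [16],\ [\mathbf{22}],\ [76]$\\
\hline
\end{tabular}
\caption{The caps. Bold entries are the useful zigzags needed below.}
\label{tab:caps}
\end{table}

Given a list of $m\ge 3$ caps, we join $m-2$ copies of $\cG$ in a chain. This leaves $3(m-2)-2(m-3)=m$ handles, and we attach one cap to each. Given a list of $m=2$ non-empty caps, we join them directly. In either case we call the resulting map $\cW$.

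\begin{lemma}\label{add}
The signature of $\cW$ is the sum of the weights of its caps. If $m\ge 3$, its zigzags are a $[2]$ for each join, a $[26]$ for each link in the chain, and, for each cap, those in the last two columns of Table~\ref{tab:caps}.
\end{lemma}

\begin{proof}
Let the weights have sum $(g;\alpha,\beta,\gamma)$. In $\cG$ all the fixed points of $x$ lie in handles, and $y$ and $z$ have none. Hence $x,y,z$ have $\alpha,\beta,\gamma$ fixed points in $\cW$. By~(\ref{capdeg}) the degree of $\cW$ is
\[84g+21\alpha+28\beta+36\gamma-42m+42(m-2),\]
so by~(\ref{RH}) its genus is $g$. The second assertion holds because $\cG$ has no inner zigzags, and each of its outer zigzags takes part in at most one join.
\end{proof}

We call $\cD_0,\cD_{14},\cD_{42}$ and $\cD_{66}$ the {\em fillers}. Suppose that a list of caps has total weight $(0;\alpha_0,\beta_0,\gamma_0)$, where
\begin{equation}\label{fill}
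\frac{\alpha-\alpha_0}{2},\quad\frac{\beta-\beta_0}{2},\quad\frac{\gamma-\gamma_0}{3}\quad\text{are non-negative integers.}
\end{equation}
Taking this list as the core, we add these numbers of copies of $\cD_0$, $\cD_{14}$ and $\cD_{66}$ respectively, and $g$ copies of $\cD_{42}$. The resulting map $\cW$ has signature $(g;\alpha,\beta,\gamma)$. When $m\ge 3$, the lengths contributed by the fillers and the chain are divisible by no primes other than $2$, $3$ and $13$.

We will apply Lemma~\ref{gen} with $p\in\{7,11,17,19\}$. Each hypothesis of Theorem~\ref{sig} implies that $n\ge 70$, so the condition $n\ge 2p+4$ always holds.

\subsection{The case $\gamma\ge 7$}

Choose $\alpha_0,\beta_0\in\{0,1\}$ and $\gamma_0\in\{7,8,9\}$ to satisfy~(\ref{fill}). Take the core and the prime $p$ from Table~\ref{tab:cores}, add the fillers, and form $\cW$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|c|c|c|}
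\hline
$\alpha_0,\beta_0,\gamma_0$&Core&$p$&Useful zigzag&Piece occurring once\\
\hline\hline
$0,0,7$&$\cD_{102},\ \cD_{66}$&7&$[14]$&$\cD_{102}$\\
$0,0,8$&$\cD_{138},\ \cD_{66}$&11&$[22]$&$\mD_{66}$\\
$0,0,9$&$\cD_{138},\ \cD_{102}$&11&$[22]$&$\cD_{102}$\\
\hline
$1,0,7$&$\cD_{87},\ \cD_{102}$&11&$[22]$&$\cD_{15}$\\
$1,0,8$&$\cD_{102},\ \cD_{15},\ \cD_{66}$&7&$[14]$&$\cD_{15}$\\
$1,0,9$&$\cD_{87},\ \cD_{66},\ \cD_{66}$&11&$[22]$&$\cD_{15}$\\
\hline
$0,1,7$&$\cD_{22},\ \cD_{66},\ \cD_{66}$&17&$[34]$&$\cD_{22}$\\
$0,1,8$&$\cD_{22},\ \cD_{66},\ \cD_{102}$&17&$[34]$&$\cD_{22}$\\
$0,1,9$&$\cD_{22},\ \cD_{102},\ \cD_{102}$&17&$[34]$&$\cD_{22}$\\
\hline
$1,1,7$&$\cD_7,\ \cD_{66},\ \cD_{102}$&19&$19$&$\cD_7$\\
$1,1,8$&$\cD_7,\ \cD_{102},\ \cD_{102}$&19&$19$&$\cD_7$\\
$1,1,9$&$\cD_7,\ \cD_{66},\ \cD_{66},\ \cD_{66}$&19&$19$&$\cD_7$\\
\hline
\end{tabular}
\caption{The twelve cores for $\gamma\ge 7$.}
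\label{tab:cores}
\end{table}

Regard $\cW$ as built from basic maps and their mirror images. The piece in the last column of Table~\ref{tab:cores} has one handle and is isomorphic to no other piece. In the second row this follows from Lemma~\ref{chiral}; in every other row it is the only piece of its degree. By Lemma~\ref{rigid}, $\cW$ has no non-identity automorphisms.

Suppose first that $m\ge 3$. Lemma~\ref{add} and Table~\ref{tab:caps} show that $\cW$ has exactly one zigzag of length divisible by $p$. It is the useful zigzag in the fourth column of Table~\ref{tab:cores}, supplied by the first cap of the core.

If $m=2$, we are in one of the first four rows and there are no fillers. The outer zigzags of the two caps merge into a closed zigzag, whose length in these four rows is
\[87+65=152,\qquad 11+65=76,\qquad 11+87=98,\qquad 11+87=98.\]
These numbers are coprime to $p=7,11,11,11$ respectively. The other zigzags are a $[2]$ and the inner zigzags of the two caps. So again the zigzag in the fourth column is the only one of length divisible by $p$.

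In all cases Lemma~\ref{gen} gives $\langle x,y\rangle=A_n$.

\subsection{The case $\alpha\ge 6$, $\beta\ge 1$}

Choose $e,f\in\{0,1\}$ and $j\in\{0,1,2\}$ with
\[e\equiv\beta-1\ \text{mod}\ (2),\qquad j\equiv\gamma\ \text{mod}\ (3),\qquad f\equiv\alpha-1-e-j\ \text{mod}\ (2).\]
Let the core consist of one copy of $\cD_7$, $e$ copies of $\mD_7$, $j$ copies of $\cD_{15}$ and $f$ copies of $\cD_{21}$. Then
\[(\alpha_0,\beta_0,\gamma_0)=(1+e+j+3f,\ 1+e,\ j).\]
Here $\alpha_0\le 7$, and $\alpha_0$ has the same parity as $\alpha\ge 6$, so $\alpha_0\le\alpha$. Similarly $\beta_0\le\beta$ and $\gamma_0\le\gamma$, so~(\ref{fill}) holds. Add the fillers and form $\cW$. We have $m\ge 3$, since $\cD_7$ contributes $1$ to $\alpha$ and no cap contributes more than $3$.

By Lemma~\ref{chiral} the piece $\cD_7$ is isomorphic to no other piece, so by Lemma~\ref{rigid} the map $\cW$ has no non-identity automorphisms. By Lemma~\ref{add} its zigzags of length divisible by $19$ are the $1+e$ useful open zigzags of length $19$ arising from $\cD_7$ and $\mD_7$. Lemma~\ref{gen}, with $p=19$, gives $\langle x,y\rangle=A_n$. This completes the proof of Theorem~\ref{sig}.\hfill$\square$

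\section{Proof of Theorem~\ref{main}}\label{sec:main}

We first prove Corollary~\ref{kfold}, and then specialise to $k=2$. Put
\[\rho(n)=21r_4+28r_3+36r_7.\]
An integer $21a+28b+36c$ is congruent to $a$ mod~$(4)$, to $b$ mod~$(3)$ and to $c$ mod~$(7)$. Hence $\rho(n)\equiv n$ mod~$(84)$, and by~(\ref{RH}) every signature of degree $n$ satisfies
\begin{equation}\label{cong}
\alpha\equiv n\ \text{mod}\ (4),\qquad\beta\equiv n\ \text{mod}\ (3),\qquad\gamma\equiv n\ \text{mod}\ (7).
\end{equation}

\begin{lemma}\label{seven}
If $z_1,z_2\in A_n$ have order $7$ and have equally many fixed points, then $\langle z_1\rangle$ and $\langle z_2\rangle$ are conjugate in $A_n$.
\end{lemma}

\begin{proof}
They are conjugate in $S_n$, so it suffices to find an odd permutation normalising $\langle z_1\rangle$. If $z_1$ is a $7$-cycle, a suitable $6$-cycle will do. Otherwise $z_1$ commutes with a product of seven transpositions interchanging two of its $7$-cycles.
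\end{proof}

\begin{proof}[Proof of Corollary~\ref{kfold}]
Suppose that $A_n$ has $k$ pairwise disjoint Hurwitz triples. By Lemma~\ref{seven} their values of $\gamma$ are distinct, so by~(\ref{cong}) one of them has $\gamma\ge r_7+7(k-1)$. This triple also has $\alpha\ge r_4$, $\beta\ge r_3$ and $g\ge 0$. Hence~(\ref{RH}) gives
\[n\ge-84+\rho(n)+252(k-1)=252k-336+\rho(n).\]

Conversely, suppose that this inequality holds. Its two sides are congruent mod~$(84)$, so $n=252k-336+\rho(n)+84g$ for some integer $g\ge 0$. Since $21\cdot 8+28\cdot 3=36\cdot 7$, each of the $k$ signatures
\begin{equation}\label{family}
\bigl(g;\ r_4+8i,\ r_3+3i,\ r_7+7(k-1-i)\bigr),\qquad i=0,1,\ldots,k-1,
\end{equation}
satisfies~(\ref{RH}). The one with $i=0$ satisfies hypothesis~(a) of Theorem~\ref{sig}, and the others satisfy~(b). So each is realised by a Hurwitz triple for $A_n$. Any two of these triples differ in all of $\alpha$, $\beta$ and $\gamma$, so they are disjoint.

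If the inequality fails, it fails by at least $84$. Since $\rho(n)\le 63+56+216=335$, we then have $n\le 252k-85$. It does fail for $n=252k-85$, because this number is congruent to $-1$ mod~$(84)$ and so has $\rho(n)=335$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (1) and (2) are equivalent by Corollary~\ref{kfold} with $k=2$, which also shows that the largest exception is $419$. Let $\delta(n)$ be the integer $(n-168-\rho(n))/84$, so that (2) says $\delta(n)\ge 0$. If (2) holds, then (3) holds with $a=r_4$, $b=r_3+3\delta(n)$ and $c=r_7$. If (3) holds, then reduction mod~$(4)$, $(3)$ and $(7)$ gives $a\ge r_4$, $b\ge r_3$ and $c\ge r_7$, and (2) follows.

Finally, $587\equiv-1$ mod~$(84)$, so $\rho(587-n)=335-\rho(n)$ and hence $\delta(587-n)=-1-\delta(n)$. Thus for $168\le n\le 419$ exactly one of $n$ and $587-n$ satisfies~(2).
\end{proof}

To obtain Table~\ref{tab:N}, note that the largest exception in a class mod~$(84)$ is $84+\rho(n)$. The class $r$ mod~$(14)$ determines $r_7$ and the parity of $r_4$. Maximising over $r_3$ and $r_4$ and adding $14$, we find that $N_r^*=196+36r_7$ for even $r$, and $N_r^*=217+36r_7$ for odd $r$.

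\section{The double cover of $A_n$}\label{sec:cover}

The preimages in $\tilde A_n$ of an involution of $A_n$ have order $2$ if its number of transpositions is divisible by $4$, and order $4$ otherwise~\cite[33.15]{Asc}. For an involution with $\alpha$ fixed points, the first case is that in which $\alpha\equiv n$ mod~$(8)$. We use this criterion as in~\cite{JP,PT}.

\begin{proof}[Proof of Corollary~\ref{cover}]
Suppose that $\tilde A_n$ has $k$ pairwise disjoint Hurwitz triples. Their images are Hurwitz triples for $A_n$, each with $\alpha\equiv n$ mod~$(8)$ and hence with $\alpha\ge r_8$. The preimage of a subgroup of order $7$ in $A_n$ has a unique subgroup of order $7$. So two subgroups of order $7$ in $\tilde A_n$ are conjugate whenever their images are, and by Lemma~\ref{seven} the $k$ values of $\gamma$ are distinct. One of them is at least $r_7+7(k-1)$, and~(\ref{RH}) gives
\[n\ge 252k-336+21r_8+28r_3+36r_7.\]

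Conversely, suppose that this holds. The two sides are again congruent mod~$(84)$; let $84g$ be their difference. By Theorem~\ref{sig} the signatures~(\ref{family}), with $r_8$ in place of $r_4$, are realised by $k$ Hurwitz triples for $A_n$, and as before these are pairwise disjoint. Each has $\alpha\equiv n$ mod~$(8)$. Given one of them, lift $y$ and $z$ to elements $\tilde y$ and $\tilde z$ of orders $3$ and $7$. Then $\tilde x=(\tilde y\tilde z)^{-1}$ is a preimage of $x$, so it is an involution. These three elements generate $\tilde A_n$, since the extension does not split. The lifted triples are pairwise disjoint, because conjugate subgroups have conjugate images.

For $k=2$, failure of the inequality implies that
\[n\le 84+21\cdot 7+28\cdot 2+36\cdot 6=503.\]
For $n=503$ we have $(r_8,r_3,r_7)=(7,2,6)$, so the right-hand side of the inequality is $587$ and it does fail.
\end{proof}

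\section{Appendix: The nine basic maps}

A basic map of degree $d$ has points $1,\ldots,d$, and
\[y=(1,2,3)(4,5,6)(7,8,9)\cdots.\]
The $3$-cycles cover all the points, except that $y$ fixes $7$ in $\cD_7$, fixes $13$ and $14$ in $\cD_{14}$, and fixes $22$ in $\cD_{22}$. Each map has the handle $(1,2,3)$. In addition, $\cJ$ has the handle $(13,14,15)$, and $\cG$ has the handles $(13,14,15)$ and $(25,26,27)$.

For each map we list all the cycles of $x$, in an order which also displays the zigzags. Different zigzags are separated by semicolons, and closed zigzags are enclosed in square brackets. Within a zigzag, if one cycle ends with $u$ and the next begins with $v$, then $ux^*=v$; this is checked by verifying that $(uy)x=vy$. In a closed zigzag the same applies to the last and first entries. An end of an open zigzag which is not fixed by $x$ is fixed by $x^*$.

We then list the cycles of $xy$, which exhibit both the relation $(xy)^7=1$ and the value of $\gamma$. Each zigzag lies in an orbit of $\langle x,y\rangle$, and in each map the cycles of $y$ connect the zigzags to one another, so this group is transitive.

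\begingroup
\small\raggedright
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\medskip
{\bf The map $\cD_7$.}

$x$: (1); (2) (6,7) (5); (4,3).

$xy$: (1,2,3,5,6,7,4).

\medskip
{\bf The map $\cD_{14}$.}

$x$: (1); (2) (6,11) (14,12) (7,5) (10,8) (13,9) (4,3).

$xy$: (1,2,3,5,8,11,4) (6,12,14,10,9,13,7).

\medskip
{\bf The map $\cD_{15}$.}

$x$: (1); (2) (6,11); (12) (7,5) (10,8) (15,14) (13,9) (4,3).

$xy$: (1,2,3,5,8,11,4) (6,12,10,9,14,13,7) (15).

\medskip
{\bf The map $\cD_{21}$.}

$x$: (1); (2) (6,11) (20); (13,9) (4,3); (14) (17); (16,19);
[(21,12) (7,5) (10,8) (15,18)].

$xy$: (1,2,3,5,8,11,4) (6,12,19,17,18,13,7) (9,14,15,16,20,21,10).

\medskip
{\bf The map $\cD_{22}$.}

$x$: (1); (2) (6,11) (18,15) (8,10) (5,7) (12,16) (22,17) (14,19) (20,21) (13,9) (4,3).

$xy$: (1,2,3,5,8,11,4) (6,12,17,22,18,13,7) (9,14,20,19,15,16,10) (21).

\medskip
{\bf The map $\cD_{66}$.}

$x$: (1); (2) (6,11) (62,65) (38,33) (29,28) (30,31) (36,54) (55,50) (66,39)
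(40,35) (53,48) (44,43) (45,46) (51,64) (61,24) (25,20) (41,37)
(32,34) (42,21) (16,15) (13,14) (18,23) (63,12) (7,5) (10,8)
(60,27) (19,17) (22,26) (59,57) (49,47) (52,56) (58,9) (4,3).

$xy$: (1,2,3,5,8,11,4) (13,15,17,20,26,23,16) (28,30,32,35,41,38,31)
(43,45,47,50,56,53,46) (6,12,61,22,27,58,7) (9,59,55,51,65,63,10)
(18,24,62,66,37,42,19) (21,40,36,52,57,60,25) (33,39,64,49,48,54,34)
(14) (29) (44).

\medskip
{\bf The map $\cD_{102}$.}

$x$: (1); (2) (6,11) (91,21) (16,15) (13,14) (18,23) (101,96) (56,52) (47,49)
(57,94) (35,40) (39,82) (53,48) (44,43) (45,46) (51,72) (64,62)
(67,71) (50,55) (54,83) (87,73) (88,93) (20,25) (24,102) (98,66)
(61,60) (58,59) (63,68) (85,84) (38,33) (29,28) (30,31) (36,95)
(100,99) (89,74) (78,79) (26,22) (17,19) (27,80) (41,37) (32,34)
(42,81) (77,9) (4,3);
[(92,12) (7,5) (10,8) (76,75) (86,69) (70,65) (97,90)].

$xy$: (1,2,3,5,8,11,4) (13,15,17,20,26,23,16) (28,30,32,35,41,38,31)
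(43,45,47,50,56,53,46) (58,60,62,65,71,68,61) (6,12,93,89,75,77,7)
(9,78,80,25,21,92,10) (18,24,100,97,88,91,19) (22,27,81,40,36,96,102)
(33,39,83,52,57,95,34) (37,42,79,76,73,85,82) (48,54,84,86,67,72,49)
(51,70,66,99,101,94,55) (63,69,87,74,90,98,64) (14) (29) (44) (59).

The closed zigzag of length $14$ is useful, since it contains $7$ and $8$.

\medskip
{\bf The map $\cG$.}

$x$: (1); (13); (25);
(2) (6,11) (39,36) (31,29) (34,32) (40,9) (4,3);
(14) (18,23) (37,12) (7,5) (10,8) (42,21) (16,15);
(26) (30,35) (38,24) (19,17) (22,20) (41,33) (28,27).

$xy$: (1,2,3,5,8,11,4) (13,14,15,17,20,23,16) (25,26,27,29,32,35,28)
(6,12,38,22,21,40,7) (18,24,39,34,33,42,19) (30,36,37,10,9,41,31).

The three outer zigzags are useful, since they contain the pairs $\{31,32\}$, $\{7,8\}$ and $\{19,20\}$ respectively.

\medskip
{\bf The map $\cJ$.}

$x$: (1); (13);
(2) (6,11) (60,36) (37,32) (57,9) (4,3);
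(14) (18,23) (66,51) (52,47) (63,21) (16,15);
[(54,39) (31,29) (34,38) (53,49) (44,46)];
[(58,12) (7,5) (10,8) (56,72) (64,24) (19,17) (22,20) (62,69)];
[(55,33) (28,27) (25,26) (30,35) (59,67) (70,65) (50,45) (41,40) (42,43) (48,61) (68,71)].

$xy$: (1,2,3,5,8,11,4) (13,14,15,17,20,23,16) (25,27,29,32,38,35,28)
(40,42,44,47,53,50,43) (6,12,59,68,72,57,7) (9,55,31,30,36,58,10)
(18,24,65,71,69,63,19) (21,61,46,45,51,64,22) (34,39,52,48,62,67,60)
(33,56,70,66,49,54,37) (26) (41).

The closed zigzag of length $22$ is useful, since it contains $25$ and $26$.

\endgroup

\end{document}
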